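\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\Proj}{\boldsymbol\Pi}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bth}{\boldsymbol\vartheta}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}

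\title{When are subset log-likelihoods beta distributed in Gaussian model-based clustering?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The OCLUST algorithm trims outliers from a Gaussian mixture until the leave-one-out, or subset, log-likelihoods resemble a mixture of beta distributions. This reference distribution was derived for large, well-separated clusters and without an error bound. We determine exactly when it is valid. Consider $n$ observations in $p$ dimensions, with every subset model refitted by constrained maximum likelihood and no condition on separation. The beta mixture is shown to be asymptotically correct if and only if $p^{3/2}/n\to0$ and $H/\sqrt p\to0$, where $H$ is the conditional entropy of the cluster label given the observation. Thus it fails for every fixed mixture of two or more components, yet it needs no separation when $p\to\infty$ and $p=o(n^{2/3})$. A replacement that is valid under arbitrary overlap is given. For the complete-data log-likelihood, the exact finite-sample distribution is derived, together with the order of the error in the beta approximation.
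\end{abstract}

\section{Introduction}
A trimming method for clustering must decide when to stop removing points. One way to decide is to compute a statistic for each observation, and to trim until these statistics look as they would for clean data. Such a method is only as reliable as its description of clean data. In Gaussian model-based clustering, clean data $\X=\{\x_1,\dots,\x_n\}\subset\mathbb R^p$ are independent draws from
\begin{equation}\label{eq:mix}
f(\x\mid\bth)=\sum_{g=1}^G\pi_g\phi_g(\x),
\end{equation}
where $\phi_g$ is the $N(\bmu_g,\Sig_g)$ density and $\bth$ collects the weights, means and covariance matrices.

\cite{clark24} take as their statistic the change in log-likelihood when one point is deleted and the model is fitted again. Their Theorem~1 states that, within a cluster, this change is approximately a shifted and scaled beta variable. The derivation has two steps. Assuming that the clusters are well separated, the log-likelihood is replaced by the complete-data log-likelihood. Assuming that the clusters are large, the estimates are held fixed when a point is deleted. No bound is given for the error in either step, whereas the resulting OCLUST algorithm refits the mixture likelihood itself and is applied to overlapping clusters.

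This paper removes both approximations. Theorem~\ref{thm:exact} gives the exact distribution of the refitted complete-data statistic. For a cluster of size $m$, its distance from the beta approximation is of order $\min(1,p^{3/2}/m)$. Theorem~\ref{thm:obs} treats the mixture likelihood under arbitrary overlap, and shows that the appropriate reference is the distribution of $-\log f(\x_1\mid\bth)$. The main result, Theorem~\ref{thm:main}, is a necessary and sufficient condition for the beta mixture to be correct. For $G\ge2$, it covers every rate of growth of $p$ at which the beta mixture is defined.

\section{Related Work}
\subsection{Reference Distributions for Outlier Trimming}
The closest earlier result is the theorem of \cite{clark24} described above. It rests on the beta distribution of the sample Mahalanobis distance \citep{wilks63,gnanadesikan72}. The approach has been extended to matrix-variate data, with an approximate gamma reference \citep{clark23}, and to functional data \citep{clark25}. \cite{doherty25} compare the Mahalanobis distances themselves with a beta distribution, and \cite{coretto16} compare them with a chi-squared distribution. To our knowledge, none of this work bounds the error in the distribution of the subset log-likelihoods or derives that distribution for overlapping clusters.

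\subsection{General Likelihood Theory}
The likelihood of \eqref{eq:mix} is unbounded, and we use the affine-invariant constraint of \cite{hathaway85} to make its maximum finite. That the log-likelihood and its complete-data counterpart differ by an entropy is classical \citep{hathaway86}. The variable $-\log f(\x_1\mid\bth)$ is known as the information content \citep{bobkov11}.

Covering arguments for maximum likelihood are due to \cite{wong95} and \cite{ghosal01}, among others, and Lemma~\ref{lem:fit}(d) follows their method. They require fewer parameters than observations, here roughly $p^2<n$, so other arguments are needed over most of our range. Critical growth rates for $p$ are known in Wilks' theorem \citep{portnoy88,he21}. Those results concern likelihood ratio tests in regular models, whereas we allow mixtures whose components coincide.

\section{Methodology}
Throughout, $g_i$ is the component that generated $\x_i$, and
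\[
\y_i=\x_i-\bmu_{g_i}=\Sig_{g_i}^{1/2}\bxi_i,
\]
where the $\bxi_i$ are independent $N(\mathbf 0,\I)$ vectors, independent of the labels. Cluster $g$ has size $n_g$, sample mean $\bar\x_g$ and unbiased sample covariance matrix $\Sc_g$. For distribution functions, $\|\cdot\|$ is the supremum norm. For matrices, $\preceq$ is the positive semi-definite order and $\|\cdot\|_F$ is the Frobenius norm.

\subsection{Distribution of Complete-Data Subset Log-Likelihoods}
We begin with the reference distribution of \cite{clark24}.

\begin{definition}[Beta Mixture]\label{def:beta}
Suppose that every $n_g\ge p+2$. Let
\[
c_g=-\log\frac{n_g}{n}+\frac12\log|2\pi\Sc_g|,\qquad
T_g\sim\frac{(n_g-1)^2}{2n_g}\,\mathrm{Beta}\Big(\frac p2,\frac{n_g-p-1}{2}\Big).
\]
The beta mixture $B_n$ is the mixture, with weights $n_g/n$, of the distribution functions of $c_g+T_g$, where $n_g$ and $c_g$ are held at their observed values.
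\end{definition}

Let $l_\X$ be the complete-data log-likelihood evaluated at the estimates $n_g/n$, $\bar\x_g$ and $\Sc_g$, that is,
\begin{equation}\label{eq:complete}
l_\X=\sum_{g=1}^G\Big\{n_g\log\frac{n_g}{n}-\frac{n_g}{2}\log|2\pi\Sc_g|-\frac{(n_g-1)p}{2}\Big\}.
\end{equation}
Put $Y_j=l_{\X\setminus\x_j}-l_\X$, where all estimates are recomputed on the subset. The exact distribution of $Y_j$ follows from a classical lemma.

\begin{lemma}[\citealp{wilks63}]\label{lem:wilks}
Condition on the labels, and let $g_j=h$ and $m=n_h\ge p+2$. Then
\[
W_j=\frac{m}{(m-1)^2}(\x_j-\bar\x_h)'\Sc_h^{-1}(\x_j-\bar\x_h)\sim\mathrm{Beta}\Big(\frac p2,\frac{m-p-1}2\Big),
\]
and deleting $\x_j$ multiplies the determinant of the scatter matrix $(m-1)\Sc_h$ by $1-W_j$.
\end{lemma}

\begin{theorem}\label{thm:exact}
Condition on the labels, with every $n_g\ge p+2$, and on all the $(\bar\x_g,\Sc_g)$. Let $g_j=h$, $m=n_h$ and $\omega(x)=(x-1)\log(1-1/x)$.
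\begin{enumerate}
\item[(a)] We have
\begin{equation}\label{eq:exact}
Y_j=c_h+d_h-\frac{m-1}{2}\log(1-W_j),
\end{equation}
where $d_h=\omega(m)-\omega(n)+\frac p2\{1+(m-1)\log\frac{m-2}{m-1}\}$. The joint distribution of $W_1,\dots,W_n$ is the same as for independent standard normal clusters of sizes $n_1,\dots,n_G$. In particular, $W_j$ retains its beta distribution.
\item[(b)] If $p\ge2$ and $m\ge p+3$, then the Kolmogorov distance between the distributions of $Y_j$ and $c_h+T_h$ lies between two positive absolute constants times $\min(1,p^{3/2}/m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) When $\x_j$ is deleted, the weight terms in \eqref{eq:complete} change by $-\log(m/n)+\omega(m)-\omega(n)$ and the last terms change by $p/2$. By Lemma~\ref{lem:wilks}, $|\Sc_h|$ is multiplied by $\{(m-1)/(m-2)\}^p(1-W_j)$. This gives \eqref{eq:exact}. The $W_j$ of a cluster are invariant under affine maps of that cluster, so they are ancillary. By Basu's theorem, they are independent of the complete sufficient statistic $(\bar\x_h,\Sc_h)$.

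(b) In this proof $c$ and $C$ are absolute constants. Write $t=(m-1)^2w/(2m)\ge mw/4$. When $W_j=w$, we have $Y_j-c_h=t+e(w)$, where
\begin{equation}\label{eq:e}
e(w)=d_h+\frac{m-1}{2m}w+\frac{m-1}{2}\{-\log(1-w)-w\}.
\end{equation}
Because $e$ is increasing, the Kolmogorov distance is the supremum over $w\in[0,1)$ of the probability that $T_h$ lies between $t$ and $t+e(w)$. The logarithmic series gives $-p/(2m)\le d_h\le1/m$.

The variable $T_h$ has a log-concave density, mean at most $p/2$, and variance
\[
\sigma^2=\frac{(m-1)^2p(m-p-1)}{2m^2(m+1)}\le \frac p2.
\]
A log-concave density with mean zero and variance one is at most $Ce^{-c|s|}$ at each $s$, and is at least $c$ for $|s|\le c$ \citep[Section~5]{lovasz07}. At $w=p/(m-1)$, we have $t=\E T_h$ and $e(w)\ge p^2/(4m)$. The distance is therefore at least $c\min\{1,p^2/(m\sigma)\}$, which proves the lower bound.

For the upper bound we may assume that $m\ge16p$, so that $\sigma^2\ge cp$. If $w\le1/2$, then $|e(w)|\le C(p+t^2)/m$ and $e(w)\ge-1$. The probability is then at most
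\[
C\,\frac{p+t^2}{m\sqrt p}\exp\{-c(t-1-p)_+/\sqrt p\}\le Cp^{3/2}/m.
\]
If $w>1/2$, it is at most $\Pr(T_h\ge m/8-1)\le Cp/m$.
\end{proof}

\begin{rmk}
With known labels, part (a) gives an exact Monte Carlo test for any function of $Y_1,\dots,Y_n$. When $p=2$, it says that $Y_j-c_h-d_h$ is exponential with mean $(m-1)/(m-3)$.
\end{rmk}

\subsection{Distribution of Subset Log-Likelihoods Without Separation}
We now turn to the statistic used in clustering, which does not involve the labels. Fix $\kappa\ge1$. Let $\Theta$ be the set of parameters of \eqref{eq:mix} with non-negative weights, arbitrary means, and positive definite covariance matrices satisfying $\Sig_g\preceq\kappa\Sig_h$ for all $g,h$.

\begin{definition}[Subset Log-Likelihood Difference]
Let $\ell_\X=\max_{\bth\in\Theta}\sum_i\log f(\x_i\mid\bth)$, and define $\ell_{\X\setminus\x_j}$ likewise. Put $D_j=\ell_{\X\setminus\x_j}-\ell_\X$, and let $F_n$ be the empirical distribution function of $D_1,\dots,D_n$.
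\end{definition}

\begin{assumption}\label{ass}
The numbers $G$, $\kappa$ and $\pi_0>0$ are fixed. The true parameter lies in $\Theta$, its weights are at least $\pi_0$, and $p\le n/2$.
\end{assumption}

Assumption~\ref{ass} is in force from here on. Subject to it, $p$ and the true parameter may vary arbitrarily with $n$, and components may overlap or coincide. When $G\ge2$, the condition $p\le n/2$ is already needed for $B_n$ to be defined. We take $n$ larger than a constant, and $c,C$ denote positive constants depending only on $G,\kappa,\pi_0$. An affine map of the data shifts all the log-likelihood differences and reference distributions by the same amount. We therefore take $\Sig_1=\I$, so that $\kappa^{-1}\I\preceq\Sig_g\preceq\kappa\I$.

Write $f$ for the true density, and define
\[
V_j=-\log f(\x_j),\qquad U_j=-\log\{\pi_{g_j}\phi_{g_j}(\x_j)\}=\gamma_{g_j}+\tfrac12|\bxi_j|^2,
\]
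where $\gamma_g=-\log\pi_g+\frac12\log|2\pi\Sig_g|$. Their distribution functions are $F_V$ and $F_U$. The difference $U_j-V_j\ge0$ is minus the logarithm of the posterior probability of the true label. Its mean
\[
H=\E(U_1-V_1)\in[0,\log G]
\]
is the conditional entropy of $g_1$ given $\x_1$, and it measures overlap.

Hats denote the maximizer for $\X$, and $\hat f_{\setminus j}$ is the density fitted to $\X\setminus\x_j$. If there are several maximizers, we make a measurable choice that ignores the order of the data. Let $k(i)$ maximize $\hat\pi_k\hat\phi_k(\x_i)$, and put
\begin{gather*}
\PP_k=\hat\Sig_k^{-1},\qquad \rr_{ik}=\x_i-\hat\bmu_k,\qquad \tau_{ik}=\hat\pi_k\hat\phi_k(\x_i)/\hat f(\x_i),\\
\A_k=\sum_i\tau_{ik}\rr_{ik}\rr_{ik}',\qquad t_i=\sum_k\tau_{ik}\rr_{ik}'\PP_k\rr_{ik},\qquad a_i=\log\frac{\hat\phi_{k(i)}(\x_i)}{\phi_{g_i}(\x_i)}.
\end{gather*}
Because $\hat f(\x_i)\le G\hat\pi_{k(i)}\hat\phi_{k(i)}(\x_i)$,
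\begin{equation}\label{eq:insample}
-\log\hat f(\x_i)\ge U_i-a_i-\log\hat\pi_{k(i)}-\log(G/\pi_0)\ge U_i-a_i-C.
\end{equation}

Three lemmas are required, and their proofs are in Appendix~\ref{app:proofs}. The first quantifies the effect of refitting.

\begin{lemma}\label{lem:refit}
Almost surely the maxima exist, $\A_k\preceq\kappa n\hat\Sig_k$ for every $k$, $\sum_it_i=np$, and
\begin{equation}\label{eq:sandwich}
-\log\hat f(\x_j)+\frac{(t_j-G)_+^2}{4G^2\kappa^3n}\le D_j\le-\log\hat f_{\setminus j}(\x_j).
\end{equation}
\end{lemma}

The second controls the fitted model without requiring consistent parameter estimates. It allows $p\le2n/3$ so that it also applies to each subset.

\begin{lemma}\label{lem:fit}
Let $p\le2n/3$ and $\delta_n=p\sqrt{(\log n)/n}$. With probability at least $1-C/n$:
\begin{enumerate}
\item[(a)] $\sum_i\y_i\y_i'\preceq Cn\I$, and $\hat\Sig_k\succeq c\I$ for every $k$;
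\item[(b)] $\sum_i(a_i)_+\le C(p^2+n)$;
\item[(c)] for each $g$, some $k$ satisfies $-\log\hat\pi_k+\int\phi_g|\log(\phi_g/\hat\phi_k)|\le C(1+p^2/n)$;
\item[(d)] $\int|\hat f-f|+n^{-1}\sum_i\{1-f(\x_i)/\hat f(\x_i)\}_+\le C\delta_n$.
\end{enumerate}
\end{lemma}

The third shows that errors of size $o_P(\sqrt p)$ are negligible.

\begin{lemma}\label{lem:anti}
If $\eta_n\to0$, then $\sup_y\Pr(|U_1-y|\le\eta_n\sqrt p)\to0$. The same holds for $V_1$.
\end{lemma}

\begin{theorem}\label{thm:obs}
Whatever the overlap between the components,
\begin{equation}\label{eq:rates}
\E\min(|D_j-V_j|,n)\le C\Big(1+\frac{p^2}{n}\Big),\qquad \E\min(|D_j-V_j|,1)\le Cp\sqrt{\frac{\log n}{n}}.
\end{equation}
If $p^{3/2}/n\to0$, then $\|F_n-F_V\|\to0$ in probability. If $p^2(\log n)/n\to0$, then also $\|F_n-\hat F_V\|\to0$ in probability, where $\hat F_V$ is the distribution function of $-\log\hat f(\x^*)$ for $\x^*$ drawn from $\hat f$.
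\end{theorem}

\begin{proof}
On the event of Lemma~\ref{lem:fit}, inequalities \eqref{eq:insample} and \eqref{eq:sandwich} with parts (b) and (d) give
\[
\frac1n\sum_j(U_j-D_j)_+\le C\Big(1+\frac{p^2}n\Big),\qquad \frac1n\sum_j\big\{1-e^{-(V_j-D_j)_+}\big\}\le C\delta_n.
\]
For the other direction, condition on the remaining observations and their labels, and suppose that they satisfy Lemma~\ref{lem:fit}. The point $\x_j$ is independent of $\hat f_{\setminus j}$. By \eqref{eq:sandwich} and part (c), the conditional mean of $(D_j-U_j)_+$ is at most $C(1+p^2/n)$. By \eqref{eq:sandwich} and part (d), the conditional mean of $1-e^{-(D_j-V_j)_+}$ is at most $\int(f-\hat f_{\setminus j})_+\le C\delta_n$. The exceptional events have probability at most $C/n$. Now \eqref{eq:rates} follows from exchangeability, $\E|U_j-V_j|\le\log G$, and $\min(s,1)\le2(1-e^{-s})$.

Suppose that $p^{3/2}/n\to0$. Then $D_j-V_j=o_P(\sqrt p)$, by the first bound along subsequences with $p\to\infty$ and by the second along subsequences with $p$ bounded. Hence, for some $\eta_n\to0$, the proportion of $j$ with $|D_j-V_j|>\eta_n\sqrt p$ is $o_P(1)$. The Dvoretzky--Kiefer--Wolfowitz inequality for $V_1,\dots,V_n$ and Lemma~\ref{lem:anti} give $\|F_n-F_V\|=o_P(1)$.

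Finally, suppose that $\delta_n\to0$, and work on the event of Lemma~\ref{lem:fit}. Drawing $\x^*$ from $f$ instead of $\hat f$ changes $\hat F_V$ by at most $C\delta_n$. Under $f$, the set on which $|\log(\hat f/f)|>\eta$ has probability at most $C\delta_n/(1-e^{-\eta})$. Taking $\eta=\sqrt{\delta_n}$ and applying Lemma~\ref{lem:anti} gives $\|\hat F_V-F_V\|=o_P(1)$.
\end{proof}

\begin{rmk}
The reference $\hat F_V$ can be simulated from the fitted model, with no labels and no further fitting. Appendix~\ref{app:relax} shows that its condition on $p$ is best possible in general, apart from the logarithm.
\end{rmk}

\subsection{Validity of the Beta Mixture}
Theorem~\ref{thm:obs} gives no control at the scale $\sqrt p$ once $p$ reaches $n^{2/3}$. Two further lemmas, also proved in Appendix~\ref{app:proofs}, deal with that range. Let
\[
b_i=\sum_k\tau_{ik}\y_i'\PP_k\rr_{ik},\qquad
\Lambda(J)=\sup_{\phi}\sum_{i\in J}\log\frac{\phi(\x_i)}{\phi_{g_i}(\x_i)},
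\]
where $J\subset\{1,\dots,n\}$ and the supremum is over all Gaussian densities. Thus $b_i$ is the derivative of $-\log\hat f$ at $\x_i$ along $\y_i$, and $\Lambda(J)$ is the most that a single fitted component can gain on $J$.

\begin{lemma}\label{lem:slope}
Suppose that $p/\log n\to\infty$, and fix $\theta\in(0,1)$. With probability tending to one, $b_i^2\le Cpt_i$ for every $i$, and $b_i\ge\theta p$ for at least $c(1-\theta)^2n$ indices $i$.
\end{lemma}

\begin{lemma}\label{lem:quarter}
Suppose that $p/n\to0$ and $p^2/n\to\infty$, and fix $\varepsilon>0$. With probability tending to one, $\Lambda(J)\le(\frac14+\varepsilon)p^2$ simultaneously for all $J$ that meet each cluster in either no points or at least $\varepsilon n$ points.
\end{lemma}

We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that $B_n$ is defined with probability tending to one. Then $\|F_n-B_n\|\to0$ in probability if and only if
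\[
\frac{p^{3/2}}{n}\to0\qquad\text{and}\qquad\frac{H}{\sqrt p}\to0.
\]
Moreover, whenever $p^{3/2}/n\to0$,
\begin{equation}\label{eq:gap}
\|F_n-B_n\|=\|F_V-F_U\|+o_P(1),\qquad\text{where } F_V\ge F_U\text{ and }\int_{\mathbb R}(F_V-F_U)=H.
\end{equation}
\end{theorem}

\begin{proof}
Put $L=p^2/n$. We first describe $B_n$. Given the labels, Bartlett's decomposition \citep[Section~3.2]{muirhead82} yields
\begin{equation}\label{eq:logdet}
\log|\Sig_g^{-1}\Sc_g|=\sum_{l=1}^p\log\frac{R_l}{n_g-1},
\end{equation}
with independent $R_l\sim\chi^2_{n_g-l}$. The variable $\log\chi^2_\nu$ has mean $\log\nu+O(1/\nu)$ and variance $O(1/\nu)$. Also, $T_g$ can be represented as
\begin{equation}\label{eq:ratio}
T_g=\frac{(n_g-1)^2}{2n_g}\cdot\frac{Z_1}{Z_1+Z_2},
\end{equation}
with independent $Z_1\sim\chi^2_p$ and $Z_2\sim\chi^2_{n_g-p-1}$. If $p/n\to0$, it follows that
\begin{equation}\label{eq:Bn}
c_g=\gamma_g-\{1+o_P(1)\}\frac{L}{4\pi_g}+o_P(1),\qquad T_g=\tfrac12Z_1+o_P(\sqrt p),\qquad \frac{n_g}{n}=\pi_g+o_P(1).
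\end{equation}
If $p^{3/2}/n\not\to0$, then some subsequence falls under Case~2 or Case~3 below. It is therefore enough to prove the assertions in Case~1, and to show that convergence fails in the other two cases.

\medskip\noindent\emph{Case 1: $p^{3/2}/n\to0$.}
Here $L=o(\sqrt p)$, so \eqref{eq:Bn} and Lemma~\ref{lem:anti} give $\|B_n-F_U\|=o_P(1)$. With Theorem~\ref{thm:obs} and $V_1\le U_1$, this proves \eqref{eq:gap}. If $H/\sqrt p\to0$, then $U_1-V_1=o_P(\sqrt p)$, and $\|F_V-F_U\|\to0$ by Lemma~\ref{lem:anti}.

Otherwise, because $H\le\log G$, there is a subsequence on which $p$ is constant and $H$ is bounded away from zero. On it, $V_1\ge-K$ and $\E U_1^2\le K$ for some constant $K$. Hence
\[
H\le(M+K)\|F_V-F_U\|+K/M
\]
for every $M>0$, and $\|F_V-F_U\|$ is bounded away from zero.

\medskip\noindent\emph{Case 2: $p^{3/2}/n\ge\lambda>0$ and $p/n\to0$.}
We show that $B_n$ lies too far to the left. Here $L\ge\lambda\sqrt p\to\infty$. Fix $M\ge2/\pi_0$, put $m_g=\gamma_g+p/2$, and let $\Psi(y)$ be the Lebesgue measure of
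\[
(-\infty,y]\cap\bigcup_g[m_g-ML,\,m_g+ML].
\]
The function $\Psi$ is non-decreasing and 1-Lipschitz, with values in $[0,2GML]$. Call $j$ typical if $|U_j-m_{g_j}|\le ML/2$. Within $ML/2$ of a typical $U_j$, the slope of $\Psi$ is one. By Chebyshev's inequality, $j$ is typical with probability at least $1-\beta$ given its label, where $\beta=2/(M\lambda)^2$. Thus \eqref{eq:Bn} gives
\begin{equation}\label{eq:left}
\int\Psi\,dB_n\le\E\Psi(U_1)-(1-\beta)\frac{GL}{4}+o_P(L).
\end{equation}

Let $\Delta_j=(t_j-G)_+^2/(4G^2\kappa^3n)$. By \eqref{eq:insample} and \eqref{eq:sandwich},
\begin{equation}\label{eq:psi}
\Psi(D_j)\ge\Psi(U_j+\Delta_j)-\min\{(a_j)_+,2GML\}-C.
\end{equation}
On the event of Lemma~\ref{lem:slope} with $\theta=1/2$, at least $cn$ indices have $t_j\ge cp$. So there is $\alpha\in(0,1)$, not depending on $M$, such that $\Delta_j\ge\alpha L$ for at least $\alpha n$ indices. All but $\beta n+o_P(n)$ of these are typical. Hence the average of the first term on the right of \eqref{eq:psi} is at least
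\[
\E\Psi(U_1)+\alpha(\alpha-\beta)L-o_P(L).
\]

For the second term, consider the $G^2$ cells $\{j:g_j=g,\ k(j)=k,\ a_j>0\}$. Cells with fewer than $\varepsilon n$ points contribute at most $2G^3M\varepsilon L$ to the average. For each $k$, the union $J_k$ of the remaining cells satisfies
\[
\sum_{j\in J_k}a_j\le\Lambda(J_k)\le(\tfrac14+\varepsilon)p^2
\]
on the event of Lemma~\ref{lem:quarter}. Because $\varepsilon$ is arbitrary, the average of the second term is at most $GL/4+o_P(L)$. Combining these bounds with \eqref{eq:left},
\[
2GML\,\|F_n-B_n\|\ge\int\Psi\,d(F_n-B_n)\ge\{\alpha(\alpha-\beta)-\beta G/4\}L-o_P(L).
\]
The expression in braces is positive for large $M$, so convergence fails.

\medskip\noindent\emph{Case 3: $p/n\ge\lambda>0$.}
We show that the tails of $B_n$ are too light. Put $s=\sqrt{p/2}$. Let $m_g$ now be the mean of $c_g+T_g$ given the labels (zero if $B_n$ is undefined), and let $\dist(y)=\min_g|y-m_g|/s$.

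By \eqref{eq:logdet}, the conditional variance of $c_g$ is $O(\log n)=o(s^2)$. In \eqref{eq:ratio}, with $q=n_g-p-1$,
\[
T_g-\E T_g=\{1+o_P(1)\}\frac{q(Z_1-p)-p(Z_2-q)}{2(p+q)}.
\]
Thus, for any sequence of sizes $n_g\in[p+2,n]$, the variables $(T_g-\E T_g)/s$ are tight, and each of their limits is centred normal with variance at most $1-\lambda$. Suppose that $\|F_n-B_n\|=o_P(1)$. The set $\{\dist>x\}$ is a union of at most $G+1$ intervals, so exchangeability gives
\begin{equation}\label{eq:tail}
\limsup_n\Pr\{\dist(D_1)>x\}\le2\exp\Big\{-\frac{x^2}{2(1-\lambda)}\Big\}\qquad\text{for all }x>0.
\end{equation}

Now resample the length of $\bxi_1$. Let $N^2$ be an independent $\chi^2_p$ variable with $N>0$, put $u=N/|\bxi_1|-1$, and replace $\x_1$ by $\x_1^*=\x_1+u\y_1$. The original and new datasets form an exchangeable pair with the same labels. Hence the new difference $D_1^*$ also satisfies \eqref{eq:tail}. Put $\rho=\sqrt2(|\bxi_1|-\sqrt p)$ and $\rho^*=\sqrt2(N-\sqrt p)$, both of which are asymptotically standard normal. Using $\hat f$ as a candidate for the new dataset, and then Jensen's inequality,
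\[
D_1^*-D_1\le\log\frac{\hat f(\x_1)}{\hat f(\x_1^*)}\le ub_1+\frac{u^2}{2}\sum_k\tau_{1k}\y_1'\PP_k\y_1.
\]
The last term is $O_P(1)$ by Lemma~\ref{lem:fit}(a). Also $b_1/p=O_P(1)$, by Lemma~\ref{lem:slope}, the identity $\sum_it_i=np$ and exchangeability. Therefore
\[
(D_1^*-D_1)/s\le(\rho^*-\rho)b_1/p+o_P(1).
\]
The left side has a symmetric distribution, so it is tight. Along a subsequence,
\[
\Big(\rho,\ \rho^*,\ \frac{b_1}{p},\ \frac{D_1^*-D_1}{s},\ \Big(\frac{D_1-m_g}{s}\Big)_{g\le G}\Big)
\]
converges in distribution in $\mathbb R^4\times[-\infty,\infty]^G$. Call the limit $(\varrho,\varrho^*,b,\zeta,(z_g))$. Then $\zeta\le(\varrho^*-\varrho)b$, and $\varrho^*$ is standard normal and independent of $(\varrho,b,(z_g))$.

Fix $\theta\in(\sqrt{1-\lambda},1)$. Lemma~\ref{lem:slope} and exchangeability give $\Pr(b\ge\theta)>0$. Hence, for some $K$, the event
\[
\mathcal E=\{b\ge\theta,\ \varrho\ge-K,\ \text{every finite }z_g\text{ has }|z_g|\le K\}
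\]
has positive probability. If $\mathcal E$ occurs and $\varrho^*<-K-(x+K)/\theta$, then $\zeta<-x-K$, and so $\min_g|z_g+\zeta|>x$. The portmanteau theorem and \eqref{eq:tail} for $D_1^*$ now give
\[
\Pr(\mathcal E)\Pr\{\varrho^*<-K-(x+K)/\theta\}\le2\exp\Big\{-\frac{x^2}{2(1-\lambda)}\Big\}.
\]
As $x\to\infty$, the left side is $\exp[-\{1+o(1)\}x^2/(2\theta^2)]$. This contradicts $\theta^2>1-\lambda$.
\end{proof}

\section{Applications}
\subsection{A Fixed Mixture}
Fix $p$ and any mixture with $G\ge2$. Every posterior probability is less than one, so $H>0$. By \eqref{eq:gap}, $\|F_n-B_n\|$ converges to a positive constant, although this constant is small for well-separated clusters. Kuiper's statistic is at least $\|F_n-B_n\|$, while its critical values under independent sampling are of order $n^{-1/2}$. Kuiper's test against $B_n$ therefore rejects clean data with probability tending to one. In contrast, $\|F_n-\hat F_V\|\to0$ in probability.

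\subsection{Small Clusters in Moderate Dimension}
The Dim032 benchmark considered by \cite{clark24} has $p=32$ and 16 clusters of 64 points. They fit it with spherical components. Consider instead unrestricted covariance matrices, as in Definition~\ref{def:beta}. At the mean of $W_j$, the error \eqref{eq:e} is about $6.5$, while the standard deviation of $T_h$ is about $2.7$. The centre of the beta approximation is thus misplaced by more than two standard deviations, even with known labels. Equation \eqref{eq:exact} removes this error.

\section{Discussion}
The two assumptions behind the beta approximation have been replaced by sharp conditions. Clusters are large enough precisely when $p^{3/2}/n\to0$, and separated enough precisely when $H/\sqrt p\to0$. The second condition holds automatically when $p\to\infty$. When it fails, the distribution of the information content takes the place of the beta mixture.

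The results concern clean data and global constrained maxima, whereas the EM algorithm may return a local maximum. As in the theorem of \cite{clark24}, $B_n$ is built from the true memberships, and Theorem~\ref{thm:main} does not cover a version built from estimated ones. The reference $\hat F_V$ needs no memberships. Calibrating a test against $\hat F_V$ at the scale $n^{-1/2}$, and analysing the trimming path under contamination, are left open.

\appendix
\section{Relaxing the Condition on the Fitted Reference}\label{app:relax}
Theorem~\ref{thm:obs} allows $p=o(n^{2/3})$ for $F_V$, but only $p=o(\sqrt{n/\log n})$ for $\hat F_V$. The second range cannot be extended beyond $\sqrt n$.

\begin{proposition}
Let $G=2$, $\kappa>e^4$, $\pi_1=\pi_2=1/2$, $\bmu_1=\bmu_2=\mathbf 0$, $\Sig_1=\I$ and $\Sig_2=(1+p^{-1/2})\I$. If $p^2/n\to\infty$ and $p^{3/2}/n\to0$, then $\|F_n-\hat F_V\|$ does not tend to zero in probability.
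\end{proposition}

\begin{proof}
Let $\Gamma=\sum_i\log(\hat f/\phi_1)(\x_i)$. Put $m=\lfloor p/2\rfloor$, and let $\Proj$ project onto the span of $\x_1,\dots,\x_m$. The equal mixture of $N(\mathbf0,\I)$ and $N(\mathbf0,\Proj+\kappa^{-1}(\I-\Proj))$ lies in $\Theta$. Hence
\[
\Gamma\ge\tfrac12m(p-m)\log\kappa-n\log2=\{\tfrac18\log\kappa-o(1)\}p^2.
\]

Fix a small $\varepsilon>0$. Let $\mathcal E$ be the event that $\sup_\phi\sum_{i\in J}\log(\phi/\phi_1)(\x_i)>(\frac14+\varepsilon)p^2$ for some $J$ with $|J|\ge\varepsilon n/5$. If the data were drawn from $\phi_1$, then \eqref{eq:homog} below would bound the probability of $\mathcal E$ by $2^ne^{-c(\varepsilon)p^2}$. Under $f$, we have $\E|\log(\phi_2/\phi_1)(\x_1)|\le C$, so $\sum_i\log(f/\phi_1)(\x_i)=O_P(n)=o_P(p^2)$. A change of measure gives $\Pr(\mathcal E)\to0$ under $f$.

Suppose that $\min_k\hat\pi_k\ge\varepsilon$. Stationarity in the weights gives $n\hat\pi_k=\sum_i\tau_{ik}$, so for each $k$ at least $\varepsilon n/2$ points have $\tau_{ik}\ge\varepsilon/2$. The data can therefore be split into two sets of size at least $\varepsilon n/5$, with $\hat f\le(2/\varepsilon)\hat\phi_k$ on the $k$th set. Outside $\mathcal E$, this gives $\Gamma\le(\frac12+2\varepsilon)p^2+n\log(2/\varepsilon)$, which contradicts the lower bound. Hence $\min_k\hat\pi_k=o_P(1)$.

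The conditional entropy of the fitted mixture is at most $\log2$. So, in units of $\sqrt{p/2}$, $\hat F_V$ is within $o_P(1)$ of a normal distribution with variance one. By Theorem~\ref{thm:obs} and Lemma~\ref{lem:anti}, $\|F_n-F_U\|=o_P(1)$. In the same units and after centring, $F_U$ tends to an equal mixture of two unit-variance normal distributions whose means differ by $1/\sqrt2$. This limit is at a positive distance from the family of unit-variance normal distributions.
\end{proof}

\section{Mathematical Results}\label{app:proofs}
Throughout this appendix, $\psi(x)=x-1-\log x$.

\subsection{Proof of Lemma~\ref{lem:refit}}
\begin{proof}
If $n\ge p+G$, then almost surely the pooled scatter matrices of all partitions of the data into at most $G$ groups are bounded below by $w\I$, for some $w>0$. Assign each point to the component with the largest density there. This bounds the log-likelihood of any parameter in $\Theta$ with first covariance matrix $\Sig$ by a constant minus $\frac n2\log|\Sig|+\frac{w}{2\kappa}\tr\Sig^{-1}$. The covariance matrices can thus be confined to a compact set. Projecting a mean onto the convex hull of the data, in its own Mahalanobis metric, does not decrease the likelihood. Hence the maximum exists, and the same argument applies to each subset.

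For $s\ge0$, adding $s\vv\vv'$ to every $\hat\Sig_k$ preserves the constraint. The derivative of the log-likelihood at $s=0$ is therefore non-positive for every $\vv$, that is,
\[
\sum_l\PP_l\A_l\PP_l\preceq\sum_{i,l}\tau_{il}\PP_l.
\]
The right side is at most $\kappa n\PP_k$, so $\A_k\preceq\kappa n\hat\Sig_k$.

Replacing every $\PP_k$ by $(\I+\mathbf E)'\PP_k(\I+\mathbf E)$, with $\I+\mathbf E$ invertible, also preserves the constraint. It changes $\log\hat\phi_k(\x_i)$ by
\begin{equation}\label{eq:change}
\log|\det(\I+\mathbf E)|-\rr_{ik}'\PP_k\mathbf E\rr_{ik}-\tfrac12\rr_{ik}'\mathbf E'\PP_k\mathbf E\rr_{ik}.
\end{equation}
Stationarity gives $\sum_{i,k}\tau_{ik}\rr_{ik}'\PP_k\mathbf E\rr_{ik}=n\tr\mathbf E$ for every $\mathbf E$. The choice $\mathbf E=\I$ yields $\sum_it_i=np$.

The quantity $D_j+\log\hat f(\x_j)$ is the gain in log-likelihood on $\X\setminus\x_j$ from refitting. Both it and $t_j$ are affine invariant, so for this step we use coordinates in which $\hat\Sig_1=\I$. Take $\mathbf E=s\Proj$, where $s\ge0$ and $\Proj$ is the orthogonal projection onto the span of $\rr_{j1},\dots,\rr_{jG}$, of rank $q\le G$. By Jensen's inequality, the gain is at least the $\tau_{ik}$-weighted sum of \eqref{eq:change} over $k$ and $i\ne j$, which equals
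\[
(n-1)q\log(1+s)-(nqs-st_j)-\frac{s^2}{2}\sum_k\tr(\Proj\PP_k\Proj\A_k).
\]
Each trace is at most $\kappa^3nq$, and $\log(1+s)\ge s-s^2/2$. The gain is therefore at least $s(t_j-G)-G^2\kappa^3ns^2$. Maximizing over $s\ge0$ gives the lower bound in \eqref{eq:sandwich}. The upper bound follows from $\ell_\X\ge\ell_{\X\setminus\x_j}+\log\hat f_{\setminus j}(\x_j)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fit}}
\begin{proof}
We use two standard facts \citep{vershynin12}. A 1-Lipschitz function of a standard Gaussian vector exceeds its mean by $u$ with probability at most $e^{-u^2/2}$. An $n\times p$ standard Gaussian matrix has expected operator norm at most $\sqrt n+\sqrt p$. Thus, outside an event of probability $Ce^{-cn}$, we have $\sum_i\bxi_i\bxi_i'\preceq9n\I$ and every $n_g\ge\pi_0n/2$. We work on this event.

\medskip\noindent\emph{Part (a).} Let $\mathbf Y$ have rows $\y_i'$. Summing over clusters gives $\mathbf Y'\mathbf Y\preceq9G\kappa n\I$, which is the first claim.

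Condition on the labels. For each of the $G^n$ assignments of the points to $G$ groups, let $\Proj$ project $\mathbb R^n$ onto the orthogonal complement of the indicators of these groups and of the true clusters. Its rank is at least $n-2G$. For a unit vector $\vv$, the Gaussian vector $\mathbf Y\vv$ has covariance at least $\kappa^{-1}\I$. Multiplying the maximal density of $\Proj\mathbf Y\vv$ by the volume of a ball gives, for small $\eta>0$,
\[
\Pr(|\Proj\mathbf Y\vv|\le2\eta\sqrt n)\le(C\eta)^{n-2G}.
\]
The unit sphere has a net of mesh $\eta/(3\sqrt{G\kappa})$ and size $(C/\eta)^p$. Since $p\le2n/3$, the union bound $G^n(C/\eta)^p(C\eta)^{n-2G}$ is at most $e^{-n}$ for a small constant $\eta$. Outside this event, $|\Proj\mathbf Y\vv|\ge\eta\sqrt n$ for every $\Proj$ and every unit $\vv$. By Lemma~\ref{lem:refit}, for each $l$,
\[
G\kappa^2n\,\vv'\hat\Sig_l\vv\ge\sum_k\vv'\A_k\vv\ge\sum_i\min_k(\vv'\rr_{ik})^2\ge\min_{\Proj}|\Proj\mathbf Y\vv|^2\ge\eta^2n.
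\]

\medskip\noindent\emph{Parts (b) and (c).} Put $\mathbf M_J=\sum_{i\in J}(\bxi_i\bxi_i'-\I)$. We first show that, outside a further event of probability $1/n$,
\begin{equation}\label{eq:uniform}
\Big|\sum_{i\in J}\bxi_i\Big|^2+\|\mathbf M_J\|_F^2\le C|J|(p^2+n)\qquad\text{for every }J.
\end{equation}
The first term is at most $9n|J|$. For the second, let $m=|J|\ge1$. Let $\sigma_1\ge\dots\ge\sigma_p$ be the singular values, padded with zeros, of the matrix with rows $\bxi_i'$, $i\in J$. Put $e_l=\sigma_l-\sqrt m$. Then
\[
\max(\sqrt m|e_l|,e_l^2)\le|\sigma_l^2-m|\le2\sqrt m|e_l|+e_l^2.
\]
Because $\E\|\mathbf M_J\|_F^2=mp(p+1)$, we obtain $\E\|e\|_2\le2p$ and $\E\|e\|_4\le(2p\sqrt m)^{1/2}$. By Mirsky's inequality for singular values, both norms are 1-Lipschitz functions of the matrix. Take $u^2=6m\log(\mathrm en/m)$. The probability that either norm exceeds its mean by $u$, for some $J$, is at most
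\[
\sum_{m=1}^n2\binom nm(\mathrm en/m)^{-3m}\le\sum_{m=1}^n2(\mathrm en/m)^{-2m}\le1/n.
\]
Otherwise,
\[
\|\mathbf M_J\|_F\le2\sqrt m\|e\|_2+\|e\|_4^2\le\sqrt m\,(8p+2u+2u^2/\sqrt m).
\]
Since $u^2\le6n$ and $u^4/m\le Cn$, this proves \eqref{eq:uniform}.

Fix $g$ and $k$, and put $\Q=\Sig_g^{1/2}\PP_k\Sig_g^{1/2}$ and $\bnu=\Sig_g^{-1/2}(\hat\bmu_k-\bmu_g)$. At $\x=\bmu_g+\Sig_g^{1/2}\bxi$,
\begin{equation}\label{eq:quad}
\log\frac{\phi_g(\x)}{\hat\phi_k(\x)}=K_{gk}+\tfrac12\tr\{(\Q-\I)(\bxi\bxi'-\I)\}-\bnu'\Q\bxi,
\end{equation}
where $K_{gk}=\frac12\{\tr\psi(\Q)+\bnu'\Q\bnu\}$ is the Kullback--Leibler divergence. By (a), $\Q\preceq C\I$. On a bounded subset of $(0,\infty)$, the ratio $(x-1)^2/\psi(x)$ is bounded. Hence $\|\Q-\I\|_F^2+|\Q\bnu|^2\le CK_{gk}$. For every $J$ contained in cluster $g$, \eqref{eq:uniform} now gives
\begin{equation}\label{eq:cell}
\begin{split}
\sum_{i\in J}\log\frac{\hat\phi_k(\x_i)}{\phi_g(\x_i)}&\le-|J|K_{gk}+C\sqrt{|J|K_{gk}(p^2+n)}\\
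&\le-\tfrac12|J|K_{gk}+C(p^2+n).
\end{split}
\end{equation}
Applying this to the sets $\{i:g_i=g,\ k(i)=k,\ a_i>0\}$ proves (b).

Let $n_{gk}$ count the $i$ with $g_i=g$ and $k(i)=k$. The true parameter lies in $\Theta$, so $-\sum_i\log\hat f(\x_i)\le\sum_iV_i\le\sum_iU_i$. With \eqref{eq:insample} and \eqref{eq:cell}, this gives
\[
\sum_{g,k:\,n_{gk}>0}n_{gk}\big(\tfrac12K_{gk}-\log\hat\pi_k\big)\le C(p^2+n).
\]
Every term is non-negative, and each $g$ has some $k$ with $n_{gk}\ge\pi_0n/(2G)$. For this pair, $K_{gk}-\log\hat\pi_k\le C(1+p^2/n)$. Under $\phi_g$, the expression \eqref{eq:quad} has mean $K_{gk}$ and variance $\frac12\|\Q-\I\|_F^2+|\Q\bnu|^2\le CK_{gk}$. This proves (c).

\medskip\noindent\emph{Part (d).} We may assume that $\delta_n\le1$, so that $p^2\le n$. Then some $K_{gk}\le C$, and the corresponding $\Q$ is at least $c\I$. By the constraint and (a), $c\I\preceq\hat\Sig_k\preceq C\I$ for every $k$.

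We next locate the means. By (a), $|\y_i|^2\le Cn$, so $f(\x_i)\ge e^{-Cn}$. Also $\hat f\le e^{Cn}$. Because $\prod_i\hat f(\x_i)\ge\prod_if(\x_i)$, every $\hat f(\x_i)\ge e^{-Cn^2}$. If $\hat\pi_k>0$, then $\hat\phi_k(\x_i)\ge\hat f(\x_i)$ for some $i$; otherwise, setting $\hat\pi_k$ to zero and renormalizing would increase the likelihood. Thus every fitted mean with positive weight is within $Cn$ of a true mean.

Put $\eta=n^{-2}$. For any such $(\bmu,\Sig)$, a fixed grid of size $n^{Cp^2}$ contains $(\tilde\bmu,\tilde\Sig)$ with $|\bmu-\tilde\bmu|\le\eta$ and $\eta\I\preceq\tilde\Sig-\Sig\preceq3\eta\I$. The corresponding densities satisfy
\[
\sup\log(\phi/\tilde\phi)=\tfrac12\log|\Sig^{-1}\tilde\Sig|+\tfrac12(\bmu-\tilde\bmu)'(\tilde\Sig-\Sig)^{-1}(\bmu-\tilde\bmu)\le C/n.
\]
Round the weights up to multiples of $1/n$ and renormalize. We obtain a fixed set of at most $n^{Cp^2}$ probability densities, one of which, $\tilde f$, satisfies $\hat f\le e^{C/n}\tilde f$. In particular, $\prod_i(\tilde f/f)(\x_i)\ge e^{-C}$.

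For each fixed density $v$ in this set, Markov's inequality and Le~Cam's inequality give
\[
\Pr\Big\{\prod_i(v/f)(\x_i)\ge e^{-C}\Big\}\le e^{C/2}\Big(\int\sqrt{vf}\Big)^n\le e^{C/2}\exp\Big\{-\frac n8\Big(\int|v-f|\Big)^2\Big\}.
\]
The function $(1-f/v)_+$ takes values in $[0,1]$ and has mean at most $\int|v-f|$ under $f$, so Hoeffding's inequality applies to its sample mean. A union bound over $v$ now gives (d) for $\tilde f$, outside an event of probability $C/n$. Because $\hat f\le e^{C/n}\tilde f$, replacing $\tilde f$ by $\hat f$ adds at most $C/n$ to either term.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:anti}}
\begin{proof}
It suffices to consider subsequences on which $p\to\infty$ or $p$ is constant. The claim for $U_1$ follows from the central limit theorem for $\chi^2_p$ in the first case, and from the continuity of its distribution in the second. When $p\to\infty$, the claim for $V_1$ follows because $\E|U_1-V_1|\le\log G$.

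Let $p$ be constant. Pass to a subsequence on which the weights and covariance matrices converge, and each $\bmu_h-\bmu_g$ either converges or tends to infinity in norm. For each $g$, the function $\bxi\mapsto f(\bmu_g+\Sig_g^{1/2}\bxi)$ then converges pointwise to a positive real-analytic function that vanishes at infinity. The level sets of the limit have measure zero. Hence $V_1$ converges in distribution to a continuous law, and the convergence of distribution functions is uniform by P\'olya's theorem. The claim follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:slope}}
\begin{proof}
With probability tending to one, Lemma~\ref{lem:fit}(a) holds and $\max_i|\bxi_i|^2\le2p$. The Cauchy--Schwarz inequality then gives $b_i^2\le Cpt_i$, and so $\sum_ib_i^2\le Cnp^2$.

Let $w_{gk}=\sum_{i:g_i=g}\tau_{ik}$. When $w_{gk}>0$, let $\bar\rr_{gk}$ and $\bar\y_{gk}$ be the $\tau_{ik}$-weighted means of $\rr_{ik}$ and $\y_i$ over cluster $g$. The difference $\rr_{ik}-\y_i$ is constant on each cluster, so
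\[
\sum_i(t_i-b_i)=\sum_{g,k}w_{gk}(\bar\rr_{gk}-\bar\y_{gk})'\PP_k\bar\rr_{gk}.
\]
Now $w_{gk}\bar\rr_{gk}\bar\rr_{gk}'\preceq\A_k\preceq\kappa n\hat\Sig_k$ and $w_{gk}\bar\y_{gk}\bar\y_{gk}'\preceq\sum_i\y_i\y_i'\preceq Cn\hat\Sig_k$. The matrices on the left have rank at most one, so $w_{gk}\bar\rr_{gk}'\PP_k\bar\rr_{gk}$ and $w_{gk}\bar\y_{gk}'\PP_k\bar\y_{gk}$ are at most $Cn$. Hence $\sum_ib_i\ge n(p-C)$.

If $\alpha$ is the proportion of indices with $b_i\ge\theta p$, then the Cauchy--Schwarz inequality gives $p-C\le\theta p+Cp\sqrt\alpha$. Thus $\alpha\ge c(1-\theta)^2$ for large $p$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:quarter}}
\begin{proof}
Condition on the labels. First let $J$ be a fixed subset of one cluster, of size $m\ge\varepsilon n$. Bartlett's decomposition gives
\[
\Lambda(J)=\tfrac12R_0+\frac m2\sum_{l=1}^p\psi(R_l/m),
\]
with independent $R_0\sim\chi^2_{p(p+1)/2}$ and $R_l\sim\chi^2_{m-l}$. For $y\le1$,
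\[
\psi(xy)=\psi(x)+\psi(y)+(x-1)(y-1)\le2\psi(x)+2\psi(y).
\]
Since $p\le m/2$ for large $n$, it follows that
\[
0\le\frac m2\psi(R_l/m)\le4N_l+\frac{p^2}{m},\qquad\text{where }N_l=\frac{m-l}{2}\,\psi\Big(\frac{R_l}{m-l}\Big).
\]
Chernoff's bound gives $\Pr(N_l>t)\le2e^{-t}$. Hence $\E e^{N_l/2}\le3$ and $\Pr(\sum_lN_l>t)\le3^pe^{-t/2}$. Also $p^3/m=o(p^2)$. Together with Chernoff's bound for $R_0$, this shows that, for each $\eta>0$ and all large $n$,
\begin{equation}\label{eq:homog}
\Pr\{|\Lambda(J)-p^2/4|>\eta p^2\}\le e^{-c(\eta)p^2}.
\end{equation}

Now let $J$ be a fixed union of sets $J_1,\dots,J_r$ from $r\ge2$ different clusters, each of size at least $\varepsilon n$. The difference
\[
Z=\sum_{l=1}^r\Lambda(J_l)-\Lambda(J)
\]
is the log-likelihood ratio statistic for the hypothesis that $r$ normal populations have equal means and equal covariance matrices. \cite{perlman80} proves that the test rejecting for large $Z$ is unbiased. That is, for every $t$, the probability $\Pr(Z\le t)$ is largest when the populations are equal. In that case \eqref{eq:homog} applies to all $r+1$ terms of $Z$. Hence, whatever the populations,
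\[
\Pr\{Z<(r-1)p^2/4-(r+1)\eta p^2\}\le(r+1)e^{-c(\eta)p^2}.
\]
Applying \eqref{eq:homog} to each $J_l$ gives $\Lambda(J)\le p^2/4+(2G+1)\eta p^2$, outside an event of probability $(2G+1)e^{-c(\eta)p^2}$. Take $\eta=\varepsilon/(2G+1)$. There are at most $2^n$ sets $J$ and $n=o(p^2)$, so a union bound completes the proof.
\end{proof}

\end{document}
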